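\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cD}{\mathcal D}
\newcommand{\tD}{\widetilde{\mathcal D}_H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\oW}{\overline W}
\newcommand{\Normal}{\mathcal N}
\newcommand{\dK}{d_{\mathrm{KS}}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\eps}{\varepsilon}

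\title[Exact rates for mixed-radix odometer discrepancy]{The exact rate in the temporal central limit theorem for mixed-radix odometer discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Temporal central limit theorem, odometers, van der Corput sequences, Edgeworth expansion, local limit theorem}
\subjclass[2020]{11K38, 60F05, 37A50}

\begin{document}

\begin{abstract}
We study the local discrepancy of a mixed-radix van der Corput sequence at a uniformly random time and a uniformly random endpoint. For every radix sequence and every time horizon, its distance from the normal law is comparable, up to absolute constants, to an explicit Lyapunov ratio of the radices. This holds in the Kolmogorov--Smirnov metric and in total variation, and we find the leading constant in both. We also obtain a necessary and sufficient condition for the temporal central limit theorem, Edgeworth expansions of all orders, a local limit theorem, and the list of all possible limit laws. For bounded or polynomially growing radices, the rate $m^{-1/5}$ of Avdeeva and Cellarosi becomes the exact rate $m^{-1/2}$, where $m$ is the number of digits of the time.
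\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\mathbf b=(b_j)_{j\ge1}$ be a sequence of integers with $b_j\ge2$, and put $B_0=1$ and $B_j=b_1\cdots b_j$. The odometer with these radices, realized on $[0,1)$, moves the origin along the van der Corput sequence
\[
x_n=\sum_{i\ge0}\frac{c_i(n)}{B_{i+1}},\qquad\text{where}\quad n=\sum_{i\ge0}c_i(n)B_i,\quad 0\le c_i(n)<b_{i+1}.
\]
Its local discrepancy is $D_N(y)=\#\{0\le n<N:x_n<y\}-Ny$. Throughout, $U,Y,Z$ are independent and uniform on $[0,1)$. Given an integer time horizon $H\ge2$, we set
\[
N_H=\lfloor HZ\rfloor,\qquad \cD_H=D_{N_H}(Y),\qquad \sigma^2=\operatorname{Var}(\cD_H),\qquad \tD=\frac{\cD_H-\E[\cD_H]}{\sigma},
\]
and we define $m=m(H)$ by $B_{m-1}<H\le B_m$. We write $\dK$ and $\TV$ for the Kolmogorov--Smirnov and total variation distances, $\kappa_k$ for the $k$-th cumulant, and $\phi,\Phi$ for the standard normal density and distribution function. The constants $c,C>0$ may change from line to line. They, and all implied constants, are absolute unless a dependence is indicated.

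Consider the functions
\begin{equation}\label{eq:mu}
\begin{gathered}
\mu_1(b)=\frac{b^2-1}{12b},\qquad \mu_2(b)=\frac{(b^2-1)(3b^2+13)}{720b^2},\\
\mu_3(b)=\frac{(b^2-1)(5b^4-58b^2+257)}{30240b^3},
\end{gathered}
\end{equation}
and the sequences
\[
M_m=\sum_{j\le m}\mu_1(b_j),\quad V_m=\sum_{j\le m}\mu_2(b_j)+\frac{1-B_m^{-1}}{12},\quad S_m=\sum_{j\le m}b_j^2,\quad \Delta_m=\frac1{S_m^2}\sum_{j\le m}b_j^4.
\]
Avdeeva and Cellarosi \cite[Theorem~1.1]{AC} proved that, for $1\le r\le m$,
\begin{equation}\label{eq:AC}
\dK\Bigl(\frac{\cD_H-M_m}{\sqrt{V_m}},\Normal(0,1)\Bigr)\le C\Bigl(\Delta_m^{1/5}+\bigl(\rho^{(2)}_{H,r,m}\bigr)^{2/3}\Bigr).
\end{equation}
Here $\rho^{(2)}_{H,r,m}$ is an explicit bound for the cost of replacing the digits of $N_H$ by independent ones. Our aim is to find the true size of the error.

The leading digit of $N_H$ takes only about $H/B_{m-1}$ values. We therefore work with the \emph{effective radices}
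\[
\beta_j=b_j\quad(1\le j<m),\qquad \beta_m=H/B_{m-1}\in(1,b_m],
\]
whose product is $H$, and with the quantities
\[
\beta_*=\max_{j\le m}\beta_j,\qquad \Sigma_k=\sum_{j\le m}\beta_j^k,\qquad \Lambda_k=\frac{\Sigma_k}{\Sigma_2^{k/2}},\qquad \delta=\frac{\beta_*}{\sqrt{\Sigma_2}}.
\]
To describe the constants, let $w(s)=s(1-s)$, let $\{\cdot\}$ denote the fractional part, and put
\[
\alpha_j=H/B_j,\qquad W_\alpha=U\,w(\{\alpha Z\})\quad(\alpha>0).
\]
For $k=1,2,3$ define
\begin{equation}\label{eq:K}
K_k=\sum_{j<m}\Bigl[\mu_k(b_j)+b_j^k\bigl(\kappa_k(W_{\alpha_j})-\kappa_k(W_1)\bigr)\Bigr]+b_m^k\kappa_k(W_{\alpha_m}).
\end{equation}
We shall see that $K_2\asymp\Sigma_2$, and we put $\Gamma=K_3/K_2^{3/2}$.

\begin{theorem}[Exact rate in the temporal CLT]\label{thm:main}
For every radix sequence and every $H\ge2$,
\begin{equation}\label{eq:main}
c\Lambda_3\le\inf_{a\in\mathbb R,\,v>0}\dK\bigl(\cD_H,\Normal(a,v^2)\bigr)\le\TV\bigl(\tD,\Normal(0,1)\bigr)\le C\Lambda_3 .
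\end{equation}
More precisely,
\begin{align}
\dK\bigl(\tD,\Normal(0,1)\bigr)&=\frac{\Gamma}{6\sqrt{2\pi}}+O(\Lambda_4),\label{eq:KS}\\
\TV\bigl(\tD,\Normal(0,1)\bigr)&=\frac{(1+4e^{-3/2})\,\Gamma}{6\sqrt{2\pi}}+O(\Lambda_4).\label{eq:TV}
\end{align}
Moreover,
\begin{equation}\label{eq:three}
\kappa_k(\cD_H)=K_k+O(\beta_*^{k-1})\qquad(k=1,2,3),
\end{equation}
and \eqref{eq:main} remains true with $(\cD_H-K_1)/\sqrt{K_2}$ in place of $\tD$. Along any sequence of horizons, some affine normalization of $\cD_H$ converges in law to $\Normal(0,1)$ if and only if $\delta\to0$.
\end{theorem}

When $\delta\to0$ we have $\Gamma\asymp\Lambda_3$ and $\Lambda_4\le\delta\Lambda_3$. Thus \eqref{eq:KS} and \eqref{eq:TV} are asymptotic formulas in the whole range in which the central limit theorem holds.

The upper bound is the first case of a full expansion. Put $\gamma_r=\kappa_r(\tD)$. The Edgeworth density $\phi_k$, $k\ge2$, is defined by
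\[
\int e^{iux}\phi_k(x)\,dx=e^{-u^2/2}\sum_{n=0}^{k-2}\mathsf p_n(u),\qquad
\sum_{n\ge0}\mathsf p_n(u)\zeta^n=\exp\Bigl(\sum_{r\ge3}\frac{\gamma_r(iu)^r}{r!}\zeta^{r-2}\Bigr).
\]
In particular $\phi_2=\phi$ and $\phi_3(x)=\phi(x)\bigl(1+\gamma_3(x^3-3x)/6\bigr)$.

\begin{theorem}[Edgeworth expansions and local limit theorem]\label{thm:edge}
The law of $\tD$ consists of one atom of mass $1/H$ and a part with a density $p_H$. For every $k\ge2$, every radix sequence and every $H\ge2$,
\begin{equation}\label{eq:L1}
H^{-1}+\|p_H-\phi_k\|_{L^1}\le C_k\Lambda_{k+1}.
\end{equation}
There is an absolute constant $\delta_0>0$ such that, whenever $\delta\le\delta_0$,
\begin{equation}\label{eq:Linf}
\|p_H-\phi_k\|_{L^\infty}\le C_k\Lambda_{k+1}.
\end{equation}
\end{theorem}

We can also say what happens when $\delta$ does not tend to zero. Let $\oW_\alpha$ be $W_\alpha$ normalized to have mean $0$ and variance $1$, and let $\oW_0$ be the same normalization of $UZ$. Let $\mathcal L$ be the set of laws of
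\begin{equation}\label{eq:class}
a_0G+a_1\oW_\alpha+\sum_{i\ge2}a_i\oW_1^{(i)},\qquad 0\le\alpha<\infty,\quad a_i\ge0,\quad\sum_{i\ge0}a_i^2=1,
\end{equation}
where the summands are independent, $G\sim\Normal(0,1)$, and each $\oW_1^{(i)}$ is a copy of $\oW_1$.

\begin{theorem}[Limit laws and moments]\label{thm:limits}
For each $p>0$ we have $\E|\tD|^p\le C_p$, so convergence of $\tD$ in law always implies convergence of all moments. Every sequence $H\to\infty$ has a subsequence along which $\tD$ converges to a law in $\mathcal L$. There is a radix sequence for which every law in $\mathcal L$ is such a limit.
\end{theorem}

For the normalization used in \eqref{eq:AC}, the clock term can be removed and the exponent $1/5$ can be replaced by the optimal one.

\begin{corollary}\label{cor:AC}
For every radix sequence and every $H\ge2$,
\begin{equation}\label{eq:cor}
\TV\Bigl(\frac{\cD_H-M_m}{\sqrt{V_m}},\Normal(0,1)\Bigr)\le C\,\frac{\max_{j\le m}b_j}{\sqrt{S_m}}\le C\Delta_m^{1/4}.
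\end{equation}
The exponent $1/4$ cannot be increased, even for $\dK$. The central limit theorem holds as $H\to\infty$ through all integers if and only if $\Delta_m\to0$. In that case all moments of $(\cD_H-M_m)/\sqrt{V_m}$ converge to the Gaussian ones.
\end{corollary}

\begin{corollary}[Bounded and polynomial radices]\label{cor:poly}
Suppose that $c_-j^a\le b_j\le c_+j^a$ for all $j$, where $a\ge0$ and $c_\pm>0$. Then the distances of $\tD$ and of $(\cD_H-M_m)/\sqrt{V_m}$ from $\Normal(0,1)$, in either metric, have exact order $m^{-1/2}$, with constants depending on $a,c_\pm$. If $b_j=q$ for all $j$, then uniformly in $q$ and $H$,
\[
\dK\bigl(\tD,\Normal(0,1)\bigr)=\frac{\mu_3(q)}{6\sqrt{2\pi}\,\mu_2(q)^{3/2}}\,\frac1{\sqrt m}+O\Bigl(\frac1m\Bigr).
\]
For $q=2$ the main term is $(750\pi m)^{-1/2}$.
\end{corollary}

\subsection{Related results}
In constant radix the temporal central limit theorem is due to Levin and Merzbach \cite{LM}, whose stated rate is $(\log H)^{-1/7}$. The best bound we know of is \eqref{eq:AC}, which gives $m^{-1/5}$ in the setting of Corollary~\ref{cor:poly}. It is proved in \cite{AC} by a martingale Berry--Esseen inequality and a coupling of the time digits. That paper also proves convergence of moments under further hypotheses, and exhibits the non-Gaussian limit $\oW_1$. The functions $\mu_1$ and $\mu_2$ occur there and, in constant radix, in the $L^2$ discrepancy of Hammersley point sets \cite{FP}. Central limit theorems for norms and integrals of $D_N$ were proved by Drmota, Larcher and Pillichshammer \cite{DLP} and by Borda \cite{Borda}.

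Our starting point, Lemma~\ref{lem:faure}, is Faure's formula for the discrepancy \cite{Faure} in probabilistic form. In constant radix, the formula and the factorization of averages over the endpoint are \cite[Lemmas~1 and~2]{FP}. We include a proof for mixed radices. The use of a martingale in an idealized Haar model follows \cite{AC}, although our martingale is a different one.

Dolgopyat and Hafouta used perturbed transfer operators to prove optimal Berry--Esseen bounds for uniformly elliptic inhomogeneous Markov chains \cite{DH1} and for sequences of expanding maps \cite{DH2}. Those bounds concern uniformly bounded summands, whereas ours have arbitrary sizes $\beta_j$. We use the same kind of operators, but give each digit its own complex parameter. We control their product by the polymer criterion of Gruber and Kunz \cite{GK}, with the inductive proof found in \cite{BFP}. The passage from cumulants to Edgeworth series is classical \cite{Petrov}.

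\subsection{Structure of the paper}
Section~\ref{sec:digital} shows that at a fixed time the discrepancy is a sum of independent variables. Section~\ref{sec:haar} computes three cumulants in the Haar model. Section~\ref{sec:cum} estimates all cumulants of $\cD_H$ and shows that the third one does not degenerate, which is the source of the lower bound. Section~\ref{sec:fourier} bounds the characteristic function away from the origin. Section~\ref{sec:proofs} proves the main results, Section~\ref{sec:examples} treats irregular radices, and Section~\ref{sec:future} lists two remaining problems.

\section{Digital decomposition}\label{sec:digital}

For real $0\le k\le b$ and $0\le s\le1$, let
\[
\varphi_b(k,s)=\min(k,bs)-ks=\begin{cases}k(1-s),&k\le bs,\\ (b-k)s,&k>bs.\end{cases}
\]
Let $\eta_1,\dots,\eta_m$ be independent of each other and of $U,Z$, with $\eta_j$ uniform on $\{0,\dots,b_j-1\}$. Put
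\[
X_j(s)=\varphi_{b_j}(\eta_j,s)\quad(j<m),\qquad X_m(s)=\varphi_{b_m}(\eta_m,s)+sU.
\]

\begin{lemma}[Faure's decomposition]\label{lem:faure}
For each fixed $0\le N<B_m$, the variable $D_N(Y)$ has the same law as $\sum_{j=1}^mX_j(\{N/B_j\})$.
\end{lemma}

\begin{proof}
Since $D_N(0)=D_N(1)=0$, we may regard $D_N$ as a function on $\mathbb R/\mathbb Z$. Let $Y'=\lceil B_mY\rceil/B_m$. The points $x_n$ with $n<N$ are multiples of $1/B_m$, so $D_N(Y)=D_N(Y')+N(Y'-Y)$. The last term is independent of $Y'$ and has the law of $(N/B_m)U$. Also, $Y'$ is uniform on $B_m^{-1}\mathbb Z/\mathbb Z$.

Fix $1\le j\le m$, and write $b=b_j$, $s=\{N/B_j\}$ and $d=\lfloor bs\rfloor$. We claim that for integers $0\le l<B_{j-1}$ and $0\le k<b$,
\begin{equation}\label{eq:descent}
D_N\Bigl(\frac{bl+k}{B_j}\Bigr)=D_N\Bigl(\frac{l+\1_{\{k>d\}}}{B_{j-1}}\Bigr)+\varphi_b(k,s).
\end{equation}
Any $B_j$ consecutive points $x_n$ visit each interval $[i/B_j,(i+1)/B_j)$ once. Hence each term of \eqref{eq:descent} depends only on $N$ modulo $B_j$, and we may assume $N=sB_j$.

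The indices $n<N$ with $x_n\in[l/B_{j-1},(l+1)/B_{j-1})$ then lie in one residue class modulo $B_{j-1}$. There are $d'\in\{d,d+1\}$ of them, and the corresponding points are $(bl+i)/B_j$ with $0\le i<d'$. Therefore
\[
D_N\Bigl(\frac{bl+k}{B_j}\Bigr)-D_N\Bigl(\frac l{B_{j-1}}\Bigr)=\min(k,d')-ks\qquad(0\le k\le b).
\]
For $k\le d$ the right side is $k(1-s)$. For $k>d$ it exceeds its value at $k=b$ by $(b-k)s$. This proves \eqref{eq:descent}.

The map $(l,k)\mapsto(l+\1_{\{k>d\}}\bmod B_{j-1},\,k)$ is a bijection, so it preserves the uniform law. Applying \eqref{eq:descent} for $j=m,m-1,\dots,1$ proves the lemma.
\end{proof}

A second exact identity provides smoothing.

\begin{lemma}[A uniform convolution factor]\label{lem:smooth}
The law of $\cD_H$ is the sum of a mass $1/H$ at $0$ and of a density $f(x)=\nu((x-1,x])$, where $\nu$ is a positive measure of mass $1-1/H$. Moreover $\sigma^2\ge1/24$.
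\end{lemma}

\begin{proof}
The atom comes from $N_H=0$. For $N\ge1$, the left-continuous periodic function $D_N$ has slope $-N$, apart from unit upward jumps at $x_0,\dots,x_{N-1}$. For $F\in C^1$, the total increment of $F\circ D_N$ over a period is zero. This reads
\[
\int_0^1F'(D_N(y))\,dy=\frac1N\sum_{n<N}\int_0^1F'(D_N(x_n)+u)\,du.
\]
Thus $D_N(Y)$ is distributed as a discrete variable plus an independent copy of $U$, and its variance is at least $1/12$. Now average over $N$, noting that $\Pp(N_H\ge1)\ge1/2$.
\end{proof}

We next describe the joint law of the variables $s_j=\{N_H/B_j\}$. For a function $g:[0,1)\to\mathbb C$, let $\var g$ be its total variation and put $\|g\|=|\int g|+\var g$. Then
\[
\sup|g|\le\|g\|,\qquad\|g_1g_2\|\le(2\sup|g_1|+\var g_1)\|g_2\|.
\]
Define
\[
P_jg(s)=\frac1{b_j}\sum_{d=0}^{b_j-1}g\Bigl(\frac{s+d}{b_j}\Bigr),\qquad h_j(s)=\frac{\#\{n\in\mathbb Z_{\ge0}:n+s<\alpha_j\}}{\alpha_j}.
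\]
Thus $h_j$ is the density of $\{\alpha_jZ\}$. It follows directly from the definitions that
\begin{equation}\label{eq:P}
\int P_jg=\int g,\qquad\var P_jg\le\frac{\var g}{b_j},\qquad P_jh_j=h_{j-1},\qquad h_0=1,\qquad\var h_j\le\frac1{\alpha_j}.
\end{equation}
For $j<m$ we have $\alpha_j=\beta_{j+1}\cdots\beta_m>2^{m-1-j}$, and so $\sum_{j<m}1/\alpha_j\le2$.

The variables $s_j$ satisfy $s_0=0$ and $s_j=(s_{j-1}+c_{j-1}(N_H))/b_j$. Also, $h_m(N/B_m)=(B_m/H)\1_{\{N<H\}}$. Summing over the digits of $N$ gives
\begin{equation}\label{eq:clock}
\E\Bigl[\prod_{j=1}^mg_j(s_j)\Bigr]=\bigl(P_1g_1P_2g_2\cdots P_mg_mh_m\bigr)(0),
\end{equation}
where each $g_j$ acts by multiplication.

Finally, we record some facts about $W_\alpha$. We use the convention $\oW_\infty=\oW_1$.

\begin{lemma}\label{lem:W}
The variables $\oW_\alpha$ are uniformly bounded, and their law depends continuously on $\alpha\in[0,\infty]$. For $k=2,3$ we have $\kappa_k(W_\alpha)\asymp\min(1,\alpha)^k$. For $k=1,2,3$ and $\alpha\ge1$ we have $\kappa_k(W_\alpha)=\kappa_k(W_1)+O(1/\alpha)$, and
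\[
\kappa_1(W_1)=\tfrac1{12},\qquad\kappa_2(W_1)=\tfrac1{240},\qquad\kappa_3(W_1)=\tfrac1{6048}.
\]
\end{lemma}

\begin{proof}
The variable $V=w(\{\alpha Z\})/\min(1,\alpha)$ takes values in $[0,1]$. Its law extends continuously to $\alpha\in[0,\infty]$, with limits $Z$ at $0$ and $w(Z)$ at $\infty$, and it never has atoms. Hence $\kappa_2(UV)>0$ and
\[
\kappa_3(UV)=\tfrac14\E[V^3]-\tfrac12\E[V^2]\E[V]+\tfrac14\E[V]^3=\tfrac14\E\bigl[V(V-\E[V])^2\bigr]>0.
\]
By compactness, both cumulants are bounded away from zero. For $\alpha\ge1$ the density of $\{\alpha Z\}$ is $1+O(1/\alpha)$. The first three moments of $W_1$ are $1/12$, $1/90$ and $1/560$, which gives the stated values.
\end{proof}

\section{The Haar model and its third cumulant}\label{sec:haar}

In the Haar model, $s_0^\circ$ is uniform on $[0,1)$ and $s_j^\circ=(s_{j-1}^\circ+d_j)/b_j$, where $d_j$ is uniform on $\{0,\dots,b_j-1\}$. The variables $s_0^\circ$, $d_j$, $\eta_j$ are all independent, and each $s_j^\circ$ is uniform on $[0,1)$. Put $\cD^\circ=\sum_{j<m}X_j(s_j^\circ)$.

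\begin{proposition}\label{prop:haar}
We have $\kappa_k(\cD^\circ)=\sum_{j<m}\mu_k(b_j)$ for $k=1,2$, and $\kappa_3(\cD^\circ)=\sum_{j<m}\mu_3(b_j)+O(\beta_*)$.
\end{proposition}

\begin{proof}
Let $\cF_j$ be generated by $s_0^\circ$ and by $d_i,\eta_i$ for $i\le j$. Fix $j<m$, and abbreviate $b=b_j$, $d=d_j$, $u=s_{j-1}^\circ$, $s=s_j^\circ$ and $X=X_j(s)$. As $\eta_j$ varies, $X$ runs through
\begin{equation}\label{eq:values}
0,\qquad l(1-s)\quad(1\le l\le d),\qquad ls\quad(1\le l\le b-1-d).
\end{equation}
Average over $d$, replacing $d$ by $b-1-d$ in the middle family. For $r\ge1$ this gives
\begin{equation}\label{eq:cond}
\E[X^r\mid\cF_{j-1}]=\frac1{b^{r+2}}\sum_{l=1}^{b-1}l^r\sum_{d=0}^{b-1-l}\bigl[(d+u)^r+(d+1-u)^r\bigr].
\end{equation}
For $r=1$ the bracket does not depend on $u$, and the result is $\mu_1(b)$. So the variables $\Xi_j=X_j(s_j^\circ)-\mu_1(b_j)$ are martingale differences.

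Integrating \eqref{eq:cond} in $u$ gives $\E[X^r]=\frac1{(r+1)b^{r+1}}\sum_l(l(b-l))^r$. The standard power sums yield
\[
\E[X^2]=\frac{b^4-1}{90b^2},\qquad\E[X^3]=\frac{3b^6+7b^2-10}{1680b^3},
\]
and hence
\[
\E[\Xi_j^2]=\mu_2(b),\qquad\E[\Xi_j^3]=\frac{(b^2-1)(5b^4-16b^2+299)}{30240b^3}.
\]
This proves the cases $k=1,2$.

Let $g=w-1/6$, so that $\int g=0$, $\int g^2=1/180$ and $P_jg=b^{-2}g$. For $r=2$ the bracket in \eqref{eq:cond} is $2d^2+2d+1-2w(u)$. Since $\sum_ll^2(b-l)=b^2(b^2-1)/12$, we obtain
\begin{equation}\label{eq:qv}
\E[\Xi_j^2\mid\cF_{j-1}]=\mu_2(b)-\tfrac16(1-b^{-2})\,g(u).
\end{equation}
Summing \eqref{eq:values} and using $d=bs-u$ gives $\E[X\mid s]=\frac b2w(s)-\frac1{2b}w(u)$. Therefore
\[
\E[\Xi_j\,g(s_j^\circ)]=\frac1{180}\Bigl(\frac b2-\frac1{2b^3}\Bigr)=\frac{b^4-1}{360b^3}.
\]
For $i<j$, equation \eqref{eq:qv} and the relations $P_lg=b_l^{-2}g$ now give
\[
\E[\Xi_i\Xi_j^2]=-\frac16\Bigl(\frac{B_i^2}{B_{j-1}^2}-\frac{B_i^2}{B_j^2}\Bigr)\frac{b_i^4-1}{360b_i^3}.
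\]
The sum over $j$ telescopes, so the martingale property yields
\[
\kappa_3(\cD^\circ)=\sum_{i<m}\E[\Xi_i^3]+3\sum_{i<j<m}\E[\Xi_i\Xi_j^2]
=\sum_{i<m}\Bigl[\E[\Xi_i^3]-\frac{b_i^4-1}{720b_i^3}\Bigl(1-\frac{B_i^2}{B_{m-1}^2}\Bigr)\Bigr].
\]
Here $\E[\Xi_i^3]-(b_i^4-1)/(720b_i^3)=\mu_3(b_i)$. The remaining terms sum to $O(\beta_*)$.
\end{proof}

\section{Cumulants at a uniform random time}\label{sec:cum}

We begin with a special case of the Gruber--Kunz criterion \cite{GK,BFP}. Give each interval $I\subseteq\{0,\dots,m\}$ with $|I|\ge2$ a complex weight $u(I)$. For $A\subseteq\{0,\dots,m\}$, let $\cZ_A$ be the sum of $u(I_1)\cdots u(I_n)$ over all families of pairwise disjoint such intervals contained in $A$. The empty family contributes $1$. We write $\cZ=\cZ_{\{0,\dots,m\}}$.

\begin{lemma}\label{lem:polymer}
Suppose that $|u(I)|\le\tau(3/5)^{|I|}$ for all $I$, where $\tau\le1/60$. Then $\cZ_A\ne0$ for all $A$, and $|\cZ_A/\cZ_{A\setminus\{x\}}-1|\le12\tau$ for all $x\in A$. In particular, $|\cZ_{A\setminus I}/\cZ_A|\le(5/4)^{|I|}$.
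\end{lemma}

\begin{proof}
We use induction on $|A|$. We have $\cZ_A=\cZ_{A\setminus\{x\}}+\sum_{x\in I\subseteq A}u(I)\cZ_{A\setminus I}$. Removing one point at a time, the induction hypothesis gives $|\cZ_{A\setminus I}/\cZ_{A\setminus\{x\}}|\le(5/4)^{|I|-1}$. At most $n$ intervals of size $n$ contain $x$, and $\sum_{n\ge1}n(3/4)^n=12$.
\end{proof}

\begin{proposition}\label{prop:cum}
The estimates \eqref{eq:three} hold. Moreover, for every $k\ge1$,
\begin{gather}
\Bigl|\kappa_k(\cD_H)-\sum_{j\le m}b_j^k\kappa_k(W_{\alpha_j})\Bigr|\le C^kk!\,\Sigma_{k-1},\label{eq:cum1}\\
|\kappa_k(\cD_H)|\le C^kk!\,\Sigma_k.\label{eq:cum2}
\end{gather}
\end{proposition}

\begin{proof}
Let $\eps>0$ be a small absolute constant, and let $z_1,\dots,z_m$ be complex numbers with $|z_j|\le\eps/\beta_j$.

\smallskip\noindent\emph{Step 1: a single level.}
Put
\[
\chi_j(s)=\E\bigl[e^{z_jX_j(s)}\bigr],\qquad\lambda_j=\int\chi_jh_j,\qquad\omega_j=\int\E\bigl[e^{z_jb_jUw(s)}\bigr]h_j(s)\,ds=\E\bigl[e^{z_jb_jW_{\alpha_j}}\bigr].
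\]
The density $h_j$ is supported on $J_j=[0,\min(1,\alpha_j))$, an interval of length $\beta_j/b_j$. The function $X_j(s)$ is $b_j$-Lipschitz and vanishes at $0$. Thus, on $J_j$, both $X_j(s)$ and $b_jUw(s)$ are bounded by $\beta_j$. In particular $\lambda_j$ and $\omega_j$ are $1+O(\eps)$, and $g_j=\chi_j/\lambda_j-1$ satisfies
\begin{equation}\label{eq:g}
\sup_{J_j}|g_j|+\var_{J_j}g_j\le C|z_j|\beta_j.
\end{equation}
If $U'$ is uniform on $[0,1)$, then $\varphi_b(bU',s)$ is uniform on $[0,bw(s)]$, and it differs from $\varphi_b(\lfloor bU'\rfloor,s)$ by at most $1$. So $X_j(s)$ and $b_jUw(s)$ can be coupled to differ by at most $2$. This gives
\begin{equation}\label{eq:lo}
\log(\lambda_j/\omega_j)=O(|z_j|).
\end{equation}

\smallskip\noindent\emph{Step 2: expansion of the product.}
Write $\lambda_j^{-1}P_j(\chi_jF)=\Pi_jF+R_jF$, where $\Pi_jF=h_{j-1}\int F$. By \eqref{eq:P},
\[
R_jF=P_j\Bigl(F-h_j\int F\Bigr)+P_j(g_jF).
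\]
For $j<m$ we have $\var h_j\le1$, so the first term has norm at most $\|F\|/2$. By \eqref{eq:g}, the second has norm $O(\eps)\|F\|$. Hence
\begin{equation}\label{eq:R1}
\|R_j\|\le3/5\qquad(j<m).
\end{equation}

Next, $R_jh_j=P_j(g_jh_j)$ has integral zero, by the choice of $\lambda_j$. We also have $\var(g_jh_j)\le C|z_j|b_j$. This follows from \eqref{eq:g}, where for $j=m$ we use $h_m=(b_m/\beta_m)\1_{J_m}$. The operator $P_j$ divides the variation by at least $b_j$, so
\begin{equation}\label{eq:R2}
\|R_jh_j\|\le C|z_j|\qquad(j\le m).
\end{equation}

By \eqref{eq:clock}, the expectation of $\exp(\sum_jz_jX_j(s_j))$ equals
\[
\lambda_1\cdots\lambda_m\,\bigl((\Pi_1+R_1)\cdots(\Pi_m+R_m)h_m\bigr)(0).
\]
Multiply out this product. In each term, a maximal run $R_i\cdots R_j$ acts on a multiple of $h_j$. The result is then integrated by $\Pi_{i-1}$ if $i\ge2$, or evaluated at $0$ if $i=1$. We attach to the run the interval $I=\{i-1,\dots,j\}$ and the weight
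\[
u(I)=\int R_i\cdots R_jh_j\quad(i\ge2),\qquad u(I)=(R_1\cdots R_jh_j)(0)\quad(i=1).
\]
The terms of the product correspond exactly to the families of disjoint intervals. Thus
\begin{equation}\label{eq:factor}
\E\Bigl[\exp\Bigl(\sum_jz_jX_j(s_j)\Bigr)\Bigr]=\lambda_1\cdots\lambda_m\,\cZ,\qquad|u(I)|\le C|z_j|(3/5)^{|I|},
\end{equation}
where the bound comes from \eqref{eq:R1} and \eqref{eq:R2}. Since $\max_j|z_j|\le\eps$, Lemma~\ref{lem:polymer} applies with $\tau=C\max_j|z_j|$. Each weight $u(I)$ is analytic and depends only on the $z_l$ with $l\in I$. By Lemma~\ref{lem:faure}, the left side of \eqref{eq:factor} is $\E[e^{z\cD_H}]$ when all $z_j=z$.

\smallskip\noindent\emph{Step 3: proof of \eqref{eq:cum1} and \eqref{eq:cum2}.}
Order the levels as $l_1,\dots,l_m$ so that $\beta_{l_1}\le\dots\le\beta_{l_m}$. Let $\cZ^{(n)}(z)$ be the value of $\cZ$ when $z_{l_1}=\dots=z_{l_n}=z$ and the other variables vanish. Then $\cZ^{(0)}=1$.

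Both $\cZ^{(n)}$ and $\cZ^{(n-1)}$ are defined for $|z|\le\eps/\beta_{l_n}$. The quantity $\cZ_{\{0,\dots,m\}\setminus\{l_n\}}$ is the same for both, since it does not involve $z_{l_n}$. Lemma~\ref{lem:polymer} therefore gives $\cZ^{(n)}/\cZ^{(n-1)}=1+O(|z|)$ on this disc. With all $z_j=z$ near $0$ we have
\[
\log\E[e^{z\cD_H}]-\sum_j\log\omega_j=\sum_{n=1}^m\Bigl(\log\frac{\lambda_{l_n}}{\omega_{l_n}}+\log\frac{\cZ^{(n)}}{\cZ^{(n-1)}}\Bigr).
\]
The $n$-th summand is analytic and $O(|z|)$ for $|z|\le\eps/\beta_{l_n}$. By Cauchy's inequality, its $k$-th derivative at $0$ is at most $C^kk!\,\beta_{l_n}^{k-1}$ in modulus. This proves \eqref{eq:cum1}. Cauchy's inequality for $\log\omega_j$ gives $|b_j^k\kappa_k(W_{\alpha_j})|\le C^kk!\,\beta_j^k$, and \eqref{eq:cum2} follows.

\smallskip\noindent\emph{Step 4: comparison with the Haar model.}
Now let all $z_j=z$, with $|z|\le\eps/\beta_*$. Fix $j<m$. The bounds of Steps 1 and 2 at levels $l\le j$ use only the properties $\int h_l=1$, $\var h_l\le1$ and $P_lh_l=h_{l-1}$. These properties are shared by
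\[
h_l^\zeta=1+\zeta(h_l-1),\qquad l\le j,\quad\zeta\in\mathbb C,\quad|\zeta|\le\alpha_j.
\]
So, with $h_l^\zeta$ in place of $h_l$, the quantities $\log(\lambda_j/\omega_j)$ and $u(\{i-1,\dots,j\})$ are analytic in $\zeta$ and obey the same bounds. By the Schwarz lemma, their values at $\zeta=1$ and $\zeta=0$ differ by at most $2/\alpha_j$ times these bounds.

The expansion of Step 2 also applies to the Haar model. There one takes $\zeta=0$, omits level $m$, and replaces evaluation at $0$ by integration. Marking the resulting quantities by $\circ$, we get $\E[e^{z\cD^\circ}]=\lambda_1^\circ\cdots\lambda_{m-1}^\circ\cZ^\circ$, where $u^\circ(I)=0$ if $m\in I$. The preceding paragraph shows that
\[
\log\frac{\lambda_j}{\lambda_j^\circ}=\log\frac{\omega_j}{\omega_j^\circ}+O\Bigl(\frac{|z|}{\alpha_j}\Bigr)\quad(j<m),\qquad\omega_j^\circ=\E[e^{zb_jW_1}].
\]
It also shows that, for $I=\{i-1,\dots,j\}$,
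\[
|u(I)-u^\circ(I)|\le C|z|(3/5)^{|I|}\cdot\begin{cases}1/\alpha_j,&2\le i\le j<m,\\1,&i=1\text{ or }j=m,\end{cases}
\]
the second case being just the triangle inequality.

Interpolate linearly between the weights $u^\circ$ and $u$. Lemma~\ref{lem:polymer} applies along the way, and $\partial\cZ/\partial u(I)=\cZ_{\{0,\dots,m\}\setminus I}$. Hence the analytic branch of $\log(\cZ/\cZ^\circ)$ vanishing at $z=0$ satisfies
\[
|\log(\cZ/\cZ^\circ)|\le\sum_I(5/4)^{|I|}|u(I)-u^\circ(I)|\le C|z|,
\]
where we used $\sum_{j<m}1/\alpha_j\le2$. Together with \eqref{eq:lo} for $j=m$, this gives
\[
\log\E[e^{z\cD_H}]=\log\E[e^{z\cD^\circ}]+\sum_{j<m}\log\frac{\omega_j}{\omega_j^\circ}+\log\omega_m+O(|z|)\qquad(|z|\le\eps/\beta_*).
\]
Cauchy's inequality and Proposition~\ref{prop:haar} now yield \eqref{eq:three}.
\end{proof}

\begin{lemma}[Nondegeneracy]\label{lem:size}
We have $\sigma^2\asymp K_2\asymp\Sigma_2$ and
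\begin{equation}\label{eq:K3}
c\Sigma_3-C\beta_*\le K_3\le C\Sigma_3.
\end{equation}
Moreover $K_2\ge\sum_{j\le m}b_j^2\kappa_2(W_{\alpha_j})$, and
\begin{equation}\label{eq:rough}
K_k=\sum_{j<m}\mu_k(b_j)+O(\beta_*^k)\qquad(k=1,2,3).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:W}, $b_j^k\kappa_k(W_{\alpha_j})\asymp\beta_j^k$ for $k=2,3$. Since $0<\mu_2(b)-b^2/240<1/72$, the assertions about $K_2$ follow. By \eqref{eq:three}, $\sigma^2=K_2+O(\sqrt{\Sigma_2})$. Together with $\sigma^2\ge1/24$, this gives $\sigma^2\asymp\Sigma_2$. Estimate \eqref{eq:rough} follows from Lemma~\ref{lem:W} and $\sum_{j<m}1/\alpha_j\le2$.

The upper bound in \eqref{eq:K3} is clear. For the lower bound, put $x=b^{-2}\le1/4$. Then
\[
\frac{30240\,\mu_3(b)}{b^3}=(1-x)(5-58x+257x^2)\ge\frac34\Bigl(5-\frac{841}{257}\Bigr)>1.
\]
By Lemma~\ref{lem:W}, the $j$-th term of $K_3$ is therefore at least $cb_j^3$ whenever $\alpha_j$ exceeds a suitable absolute constant. Only $O(1)$ levels remain. Since $\mu_3(b)=b^3/6048+O(b)$, each of them contributes $b_j^3\kappa_3(W_{\alpha_j})+O(\beta_j)\ge c\beta_j^3-C\beta_*$.
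\end{proof}

\section{Decay of the characteristic function}\label{sec:fourier}

Put $\psi(t)=\E[e^{it\cD_H}]$ and
\[
F_b(t,s)=\Bigl|\frac1b\sum_{k=0}^{b-1}e^{it\varphi_b(k,s)}\Bigr|.
\]
For $t>0$ we write $q=\lceil t\rceil$ and $\theta=t/q\in(0,1]$.

\begin{lemma}\label{lem:cell}
Let $I\subseteq[0,1)$ be an interval of length $1/q$, divided into $n\ge16b$ cells of equal length. The average over the cells of the supremum of $F_b(t,\cdot)$ on the cell is at most $(1+b^2\theta^2)^{-c}$.
\end{lemma}

\begin{proof}
Let $\xi(s)$ be the smaller of the distances from $ts$ and from $t(1-s)$ to $2\pi\mathbb Z$. We first show that
\begin{equation}\label{eq:point}
F_b(t,s)\le(1+b^2\xi(s)^2)^{-c}.
\end{equation}
By \eqref{eq:values}, the numbers $\varphi_b(k,s)$ form two arithmetic progressions, with differences $s$ and $1-s$, that share the term $0$. Summing the two geometric series gives $F_b\le2\pi/(b\xi)$.

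One of the progressions has $L\ge(b+1)/2$ terms, so $L\ge2$. For $0\le x\le\pi$ we have
\[
\Bigl|\sum_{k=0}^{L-1}e^{ikx}\Bigr|\le L\bigl(1-c\min(1,L^2x^2)\bigr).
\]
Indeed, if $Lx>2\pi$, the left side is at most $\pi/x<L/2$. Otherwise, write its square as $L^2-4\sum_{r<L}(L-r)\sin^2(rx/2)$ and keep the terms with $r\le L/2$. It follows that $F_b\le1-c\min(1,b^2\xi^2)$. The two bounds for $F_b$ together give \eqref{eq:point}.

Put $v=1+b^2\theta^2$ and $x=v^{-1/4}/16$, so that $x\ge1/(16b)\ge1/n$. Call a cell bad if $\xi<x\theta$ somewhere on it. Since $\xi$ varies by at most $\theta/n$ on a cell, we have $\xi<2x\theta$ throughout a bad cell. As $s$ runs through $I$, each of $ts$ and $t(1-s)$ runs through an interval of length $\theta\le1$. Hence the proportion of bad cells is at most $8x=v^{-1/4}/2$.

On the other cells,
\[
1+b^2\xi^2\ge1+\frac{v-1}{256\sqrt v}\ge1+\frac{\sqrt v-1}{256}\ge v^{1/512}.
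\]
There \eqref{eq:point} gives $F_b\le y:=v^{-c'}$, for an absolute $c'\in(0,1/4]$. The proportion of bad cells is at most $y/2$. The average is therefore at most $y+\frac y2(1-y)\le\sqrt y$.
\end{proof}

\begin{proposition}\label{prop:fourier}
There is an absolute constant $c_1>0$ such that, whenever $\delta^2\le1/12$,
\begin{equation}\label{eq:decay}
|\psi(t)|\le4\lceil|t|\rceil\bigl(1+\beta_*^2\min(1,t^2)\bigr)^{-c_1/\delta^2}\quad(t\ne0),\qquad H\ge(1+\beta_*^2)^{c_1/\delta^2}.
\end{equation}
\end{proposition}

\begin{proof}
We may assume $t>0$. Put $v_j=1+\beta_j^2\theta^2$ and $v_*=1+\beta_*^2\theta^2$. By concavity, $\log v_j\ge(\beta_j/\beta_*)^2\log v_*$, and so
\begin{equation}\label{eq:conc}
\prod_{j\le m}v_j\ge v_*^{1/\delta^2}.
\end{equation}
We have $v_j\le b_j^3$ for $j<m$ and $v_m\le2\beta_m^2$, so the left side is at most $H^4$. Taking $\theta=1$ gives the bound for $H$.

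Let $j_0\ge0$ be the least index with $B_{j_0}\ge q$. The levels $j<j_0$ contribute at most $q^3$ to the product in \eqref{eq:conc}. At most six other levels lie outside the range $j_0+5\le j<m$. Thus this range contains a subset $\cJ$, lying in one residue class modulo $5$, with
\begin{equation}\label{eq:J}
\prod_{j\in\cJ}v_j\ge\bigl(q^{-3}v_*^{1/\delta^2-6}\bigr)^{1/5}.
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
|\psi(t)|\le4\prod_{j\in\cJ}v_j^{-c}.
\end{equation}
This is trivial if $\cJ$ is empty, so assume that it is not.

For $j<m$, let $\cA_j$ be the partition of the real interval $[0,B_{m-1})$ into half-open intervals of length $B_j/q$. These partitions become coarser as $j$ increases. For $j\in\cJ$, let $G_j(x)$ be the supremum of $F_{b_j}(t,\{x'/B_j\})$ over all $x'$ in the atom of $\cA_{j-5}$ that contains $x$.

The map $x\mapsto\{x/B_j\}$ sends an atom of $\cA_j$ affinely onto an interval of length $1/q$. This atom consists of $B_j/B_{j-5}\ge16b_j$ atoms of $\cA_{j-5}$. By Lemma~\ref{lem:cell}, the mean of $G_j$ over each atom of $\cA_j$ is at most $v_j^{-c}$. If $j'>j$ is also in $\cJ$, then $G_{j'}$ is constant on that atom. Averaging successively from the smallest index upward, we find that $G=\prod_{j\in\cJ}G_j$ has mean at most $\prod_{j\in\cJ}v_j^{-c}$ on $[0,B_{m-1})$.

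The function $G$ is constant on the atoms of $\cA_{j_0}$. These have length at least $1$, so the number of integers in each is at most twice its length. Also, $N_H$ lies in each residue class modulo $B_{m-1}$ with probability at most $2/B_{m-1}$. By Lemma~\ref{lem:faure},
\[
|\psi(t)|\le\E\Bigl[\prod_{j\in\cJ}F_{b_j}(t,s_j)\Bigr]\le\frac2{B_{m-1}}\sum_{N<B_{m-1}}G(N)\le\frac4{B_{m-1}}\int_0^{B_{m-1}}G(x)\,dx.
\]
This proves \eqref{eq:claim}, and we may take $c\le1$ there.

Finally, $\theta^2\ge\frac14\min(1,t^2)$, so $v_*\ge(1+\beta_*^2\min(1,t^2))^{1/4}$. Also $\delta^{-2}-6\ge\delta^{-2}/2$. Inserting these bounds and \eqref{eq:J} into \eqref{eq:claim} proves \eqref{eq:decay}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We shall use the following elementary inequalities, valid for $k,l\ge2$:
\begin{equation}\label{eq:elem}
\begin{gathered}
\delta^k\le\Lambda_k\le\delta^{k-2},\qquad\Lambda_{k+1}\le\delta\Lambda_k,\qquad\Lambda_k\Lambda_l\le\Lambda_{k+l-2},\\
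\Sigma_2^{-1/2}\le\Lambda_3,\qquad\beta_*^2\Sigma_2^{-3/2}\le\Lambda_4.
\end{gathered}
\end{equation}
The third is H\"older's inequality, because $\Lambda_{n+2}$ is the $n$-th moment of $\beta_j/\sqrt{\Sigma_2}$ under the weights $\beta_j^2/\Sigma_2$. The last follows by multiplying $\Sigma_4\ge\beta_*^4$ and $\Sigma_4\ge\Sigma_2$.

By \eqref{eq:cum2} and Lemma~\ref{lem:size},
\begin{equation}\label{eq:gamma}
|\gamma_r|\le C^rr!\,\Lambda_r\le C^rr!\qquad(r\ge2).
\end{equation}
In particular, each moment of $\tD$ is bounded by a constant depending only on its order. Also, $\phi_{k+1}-\phi_k$ is $\phi$ times a polynomial of degree at most $3k-3$ with coefficients $O_k(\Lambda_{k+1})$.

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
The first assertion follows from Lemma~\ref{lem:smooth}. If $\delta>\delta_0$, then $\Lambda_{k+1}\ge\delta_0^{k+1}$ and \eqref{eq:L1} is trivial. So assume that $\delta\le\delta_0$, where $\delta_0$ is a small absolute constant. Put
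\[
T=(1+\beta_*^2)^{c_1/(4\delta^2)}.
\]
Then $H\ge T^4$ by \eqref{eq:decay}. Since $\sigma\asymp\beta_*/\delta$, we also have
\begin{equation}\label{eq:tiny}
\sigma/T\le C\delta^{-1}2^{-c_1/(8\delta^2)}\le C_k\delta^{k+1}\le C_k\Lambda_{k+1}.
\end{equation}
In particular $1/H\le C_k\Lambda_{k+1}$.

\smallskip\noindent\emph{Smoothing.}
Let $f$ and $\nu$ be as in Lemma~\ref{lem:smooth}, so that
\[
\widehat f(t)=\psi(t)-\frac1H=\widehat\nu(t)\,\frac{e^{it}-1}{it}.
\]
For $1\le|t|\le T$, \eqref{eq:decay} gives $|\psi(t)|\le8T^{-3}$, and hence $|\widehat\nu(t)|\le5T^{-2}/|\sin(t/2)|$. The set of $|t|\le T$ with $|t|<1$ or $|\sin(t/2)|<1/T$ has measure $O(1)$, and $|\widehat\nu|\le1$ everywhere. So $\int_{-T}^T|\widehat\nu|\le C$.

Esseen's concentration inequality \cite[Chapter~1]{Petrov} states that
\[
\sup_x\nu([x,x+1/T])\le\frac CT\int_{-T}^T|\widehat\nu(t)|\,dt.
\]
Since $f(x)=\nu((x-1,x])$, we conclude that $|f(x+y)-f(x)|\le C(|y|+1/T)$. The function $g(x)=\sigma^{-1}\phi_k((x-\E[\cD_H])/\sigma)$ is $C_k$-Lipschitz.

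Fix a probability density $\mathcal K$ with finite first moment whose Fourier transform is supported in $[-1,1]$. Convolution with $T\mathcal K(T\,\cdot)$ changes $f$ and $g$ by $O_k(1/T)$, uniformly. Fourier inversion therefore gives
\begin{equation}\label{eq:inv}
\|p_H-\phi_k\|_{L^\infty}=\sigma\|f-g\|_{L^\infty}\le\frac{C_k\sigma}T+\sigma\int_{-T}^T|\psi(t)-\widehat g(t)|\,dt,
\end{equation}
where the atom has been absorbed by using $H\ge T^4$.

\smallskip\noindent\emph{Small frequencies.}
Let $|t|\le\eps/\beta_*$, with $\eps$ a small absolute constant, and put $u=\sigma t$. Then $\delta|u|\le C\eps$. By \eqref{eq:gamma} and \eqref{eq:elem}, the series $A(\zeta)=\sum_{r\ge3}\gamma_r(iu)^r\zeta^{r-2}/r!$ converges for $|\zeta|\le2$. For $0\le\zeta\le1$ it satisfies
\[
|A(\zeta)|\le u^2/4,\qquad|A^{(n)}(\zeta)|\le C_n\Lambda_{n+2}|u|^{n+2}\quad(n\ge1).
\]
By analytic continuation from small $u$, we have $\E[e^{iu\tD}]=e^{-u^2/2+A(1)}$.

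The $(k-1)$-st derivative of $e^A$ is $e^A$ times a sum of products $\prod_iA^{(n_i)}$ with $\sum_in_i=k-1$. For each such product, $\prod_i\Lambda_{n_i+2}\le\Lambda_{k+1}$ by \eqref{eq:elem}. Taylor's formula in $\zeta$ thus gives
\[
|\psi(t)-\widehat g(t)|\le C_k\Lambda_{k+1}(1+|u|)^{3k}e^{-u^2/4}.
\]
This range contributes $O_k(\Lambda_{k+1})$ to \eqref{eq:inv}.

\smallskip\noindent\emph{Other frequencies.}
The contribution of $\widehat g$ from $|t|\ge\eps/\beta_*$ is $O_k(e^{-c/\delta^2})$. By \eqref{eq:decay}, the contribution of $\psi$ from $\eps/\beta_*\le|t|\le1$ is at most
\[
\frac{8\sigma}{\beta_*}\int_\eps^\infty(1+x^2)^{-c_1/\delta^2}\,dx\le\frac C\delta(1+\eps^2)^{1-c_1/\delta^2}.
\]
Its contribution from $1\le|t|\le T$ is at most $16\sigma T^{-2}$. All three are $O_k(\delta^{k+1})$. Together with \eqref{eq:tiny}, this proves \eqref{eq:Linf}.

\smallskip\noindent\emph{The $L^1$ bound.}
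Apply \eqref{eq:Linf} with $k+1$ in place of $k$. It gives
\[
\int_{|x|\le1/\delta}|p_H-\phi_{k+1}|\le C_k\Lambda_{k+2}/\delta\le C_k\Lambda_{k+1}.
\]
Outside this interval, both $p_H$ and $|\phi_{k+1}|$ have integral $O_k(\delta^{k+1})$, the former by Markov's inequality. Finally, $\|\phi_{k+1}-\phi_k\|_{L^1}\le C_k\Lambda_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Estimate \eqref{eq:three} is part of Proposition~\ref{prop:cum}. The middle inequality in \eqref{eq:main} is trivial, and the upper bound is \eqref{eq:L1} with $k=2$.

We have $\TV(\Normal(a,v^2),\Normal(0,1))\le C(|a|+|v-1|)$. By \eqref{eq:three}, changing the normalization to $K_1,K_2$ therefore costs $O(\Sigma_2^{-1/2})=O(\Lambda_3)$.

Next, \eqref{eq:L1} with $k=3$ gives, uniformly in $x$,
\begin{equation}\label{eq:one}
\Pp(\tD\le x)=\Phi(x)-\frac{\gamma_3}6(x^2-1)\phi(x)+O(\Lambda_4).
\end{equation}
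It also gives $\TV(\tD,\Normal(0,1))=\frac{|\gamma_3|}{12}\int|x^3-3x|\phi(x)\,dx+O(\Lambda_4)$. We have
\[
\sup_x|x^2-1|\phi(x)=\frac1{\sqrt{2\pi}},\qquad\int|x^3-3x|\phi(x)\,dx=\frac{2(1+4e^{-3/2})}{\sqrt{2\pi}}.
\]
By \eqref{eq:three} and Lemma~\ref{lem:size}, $\gamma_3=\Gamma+O(\beta_*^2\Sigma_2^{-3/2})$ and $\Gamma\ge-C\beta_*\Sigma_2^{-3/2}$. Hence $|\gamma_3|=\Gamma+O(\Lambda_4)$ by \eqref{eq:elem}. This proves \eqref{eq:KS} and \eqref{eq:TV}.

Suppose that the lower bound in \eqref{eq:main} fails. Then there is a sequence of triples, each consisting of radices, a horizon and a normal law, along which
\[
d:=\dK\bigl(\tD,\Normal(a,v^2)\bigr)=o(\Lambda_3).
\]
In particular $d\to0$. The atom forces $d\ge1/(2H)$, so $H\to\infty$. Since $H=\prod_j\beta_j\le e^{\Sigma_3}$, we get $\Sigma_3\to\infty$. As $\beta_*^2\le\Sigma_3^{2/3}$, estimates \eqref{eq:three} and \eqref{eq:K3} show that eventually
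\begin{equation}\label{eq:skew}
\gamma_3\ge c\Lambda_3.
\end{equation}
After passing to a subsequence, one of the following two cases occurs.

In the first case, $\Lambda_3$ is bounded away from zero. The fourth moments of $\tD$ are bounded, so a further subsequence converges to a law with mean $0$, variance $1$ and positive third moment. Since $d\to0$, this law is also a limit of normal laws, and hence is normal. This is a contradiction.

In the second case, $\Lambda_3\to0$. Then $\delta\to0$ and $\Lambda_4=o(\Lambda_3)$. The upper bound gives $\dK(\Normal(a,v^2),\Normal(0,1))=O(\Lambda_3)$. Evaluating the distribution functions at $0$ and $1$, we find that $|a|+|v-1|=O(\Lambda_3)$. Thus, for $x\in\{-1,0,1\}$,
\[
\Phi\Bigl(\frac{x-a}v\Bigr)=\Phi(x)-\bigl(a+(v-1)x\bigr)\phi(x)+O(\Lambda_3^2).
\]
Comparison with \eqref{eq:one} yields $\frac{\gamma_3}6(x^2-1)=a+(v-1)x+o(\Lambda_3)$ at these three points. Taking the second difference in $x$ gives $\gamma_3=o(\Lambda_3)$, which contradicts \eqref{eq:skew}.

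This proves \eqref{eq:main}. The last assertion follows from it, because $\delta^3\le\Lambda_3\le\delta$ and convergence in law to $\Normal(0,1)$ is equivalent to convergence in $\dK$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}]
The moment bounds were noted after \eqref{eq:gamma}. Let $H\to\infty$, so that $\Sigma_2\to\infty$. Put
\[
y_j=b_j\sqrt{\kappa_2(W_{\alpha_j})}\big/\sigma\asymp\beta_j\big/\sqrt{\Sigma_2}.
\]
By Lemma~\ref{lem:size} and \eqref{eq:three}, $\sum_jy_j^2\le1+o(1)$. For $k\ge3$ we have $\Sigma_{k-1}\le\Sigma_2^{(k-1)/2}$, so \eqref{eq:cum1} gives
\begin{equation}\label{eq:lim}
\gamma_k=\sum_{j\le m}y_j^k\,\kappa_k(\oW_{\alpha_j})+o(1).
\end{equation}

Arrange the $y_j$ in decreasing order, padded with zeros. Along a subsequence, for every $i$, the $i$-th largest converges to some $a_i$, and its parameter $\alpha_j$ converges to some $\alpha^{(i)}\in[0,\infty]$. The $i$-th largest is $O(i^{-1/2})$. By Lemma~\ref{lem:W} and dominated convergence, $\gamma_k\to\sum_{i\ge1}a_i^k\kappa_k(\oW_{\alpha^{(i)}})$ for all $k\ge3$.

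If $a_i>0$, the corresponding effective radix tends to infinity. Since $\alpha_j\ge\beta_l$ whenever $j<l\le m$, at most one index $i$ with $a_i>0$ has $\alpha^{(i)}<\infty$. Relabel so that this index, if it exists, is $1$. Recall that $\oW_\infty=\oW_1$, and put $a_0^2=1-\sum_{i\ge1}a_i^2$. Then all cumulants of $\tD$ converge to those of a variable of the form \eqref{eq:class}. Such a variable has a finite moment generating function, so the method of moments applies.

For the converse, consider the laws \eqref{eq:class} in which $a_0=0$, $\alpha>0$, the coefficients $a_1,\dots,a_n$ are positive and all others vanish. By truncation and the classical central limit theorem, these laws are dense in $\mathcal L$. Fix one of them, and fix any finite initial block of radices.

For a large parameter $L$, append the radices $\lceil La_i/\sqrt{\kappa_2(W_1)}\rceil$ for $2\le i\le n$. Follow them by $b_l=\lceil La_1/\sqrt{\kappa_2(W_\alpha)}\rceil$, where $l$ is the next index, and then by radices equal to $2$. Take $H=\lceil\alpha B_l\rceil$. As $L\to\infty$, the number $m$ stays bounded, $\alpha_l\to\alpha$, and $\alpha_j\to\infty$ for $j<l$. By \eqref{eq:cum1}, for every $k\ge2$ the quantity $L^{-k}\kappa_k(\cD_H)$ converges to the $k$-th cumulant of the chosen law. So $\tD$ converges to that law.

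The law of $\cD_H$ depends only on $b_1,\dots,b_m$. We may therefore repeat this construction block after block, with errors tending to zero, visiting each member of a countable dense subset of $\mathcal L$ infinitely often. The resulting radix sequence has the required property.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:AC}]
Put $b_*=\max_{j\le m}b_j$. The second inequality in \eqref{eq:cor} holds because $b_*^4\le\sum_{j\le m}b_j^4$. For the first we may assume $b_*^2\le S_m/2$. Then $\Sigma_2\ge S_m/2$, and so $\Lambda_3\le\delta\le\sqrt2\,b_*/\sqrt{S_m}$. By \eqref{eq:three} and \eqref{eq:rough},
\[
\E[\cD_H]=M_m+O(b_*),\qquad\sigma^2=V_m+O(b_*^2),\qquad V_m\asymp S_m.
\]
Changing the normalization in \eqref{eq:main} thus costs $O(b_*/\sqrt{S_m})$, and \eqref{eq:cor} follows.

If $\Delta_m\to0$, we get the central limit theorem, and the moments converge by Theorem~\ref{thm:limits} and the last display. Conversely, for $H=B_m$ we have $\Delta_m=\Lambda_4\le\Lambda_3$. So \eqref{eq:main} shows that $\Delta_m\to0$ is necessary. The optimality of the exponent is shown in Example~\ref{ex:quarter}.
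\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
Here $\Sigma_k\asymp m^{ka+1}$ for $k=2,3$. Thus $\Lambda_3$ and $\max_{j\le m}b_j/\sqrt{S_m}$ both have order $m^{-1/2}$, and we apply \eqref{eq:main} and \eqref{eq:cor}.

In constant radix, $\Lambda_4=O(1/m)$, and \eqref{eq:rough} gives $K_k=m\mu_k(q)(1+O(1/m))$ for $k=2,3$. Now use \eqref{eq:KS}. Finally, $\mu_2(2)=5/192$ and $\mu_3(2)=1/768$.
\end{proof}

\section{Irregular radix growth}\label{sec:examples}

The first example shows that \eqref{eq:cor} is sharp. It also shows that the centering $M_m$ can lose much of the available accuracy.

\begin{example}\label{ex:quarter}
Let $b_{8^k}=2^k$ for $k\ge1$, and let $b_j=2$ otherwise. Then $\Sigma_2\asymp\Sigma_3\asymp m$, so $\tD$ is at distance of order $m^{-1/2}$ from $\Normal(0,1)$ for all $H$.

Now take $m=8^k$ and $H=2B_{m-1}$. Then $\Delta_m\asymp m^{-2/3}$. The numbers $\alpha_j$ with $j<m$ are integers, so \eqref{eq:three} gives $M_m-\E[\cD_H]=m^{1/3}/12+O(1)$. Consequently, for large $k$,
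\[
\Pp(\cD_H\le M_m)-\tfrac12\ge cm^{-1/6}-Cm^{-1/2}\ge c'\Delta_m^{1/4}.
\]
\end{example}

The next two radix sequences are taken from \cite[Section~6]{AC}.

\begin{example}
Let $b_{k^2}=k+1$ for $k\ge1$, and let $b_j=2$ otherwise. The bound obtained in \cite{AC} is $O(m^{-1/10})$. By \eqref{eq:rough}, $K_2\sim m^{3/2}/720$ and $K_3\sim m^2/24192$, while $\Lambda_4\asymp m^{-1/2}$. Hence, as $H\to\infty$,
\[
\dK\bigl(\tD,\Normal(0,1)\bigr)\sim\frac{5\sqrt5}{84\sqrt{2\pi}}\,m^{-1/4}.
\]
\end{example}

\begin{example}
Let $n_k=2^{2^k}$ for $k\ge1$, let $b_{n_k}=n_k$, and let $b_j=2$ otherwise. A non-Gaussian limit along $H=B_{n_k}$ is found in \cite{AC}. For $n_k<m\le n_{k+1}=n_k^2$ we have
\[
\Sigma_2\le4m+2n_k^2+\beta_m^2\le7\beta_*^2.
\]
Thus $\delta^2\ge1/7$ for all large $H$. By Theorem~\ref{thm:main}, no sequence of horizons and no affine normalization gives a standard normal limit.
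\end{example}

\section{Future work}\label{sec:future}

Theorem~\ref{thm:limits} gives no rate of convergence to the non-Gaussian members of $\mathcal L$. Such a rate would require a version of \eqref{eq:factor} for frequencies beyond $1/\beta_*$. We have also not treated the quenched problem raised in \cite{AC}, in which the endpoint is fixed and only the time is random.

\end{document}
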